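# Near-Exact Hopsets with Polylogarithmic Hopbound and Sensitivity $O(\log n/\log\log n)$

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be an $n$-vertex undirected weighted graph. A **$(1+\epsilon,\beta)$-hopset** is a set of extra edges, each standing for a shortest path of $G$, after whose addition all distances are $(1+\epsilon)$-approximated by paths of at most $\beta$ edges. Its **sensitivity** is the maximum number of these shortest paths that pass through one vertex.

Ashvinkumar, Bernstein, Deng, Gao and Wein [ABD+25] obtained hopbound $O((k/\epsilon)^k\log^2n)$ with sensitivity $O(kn^{1/k}\log^2n)$. For every $k$, one of these two bounds is $2^{\Omega(\sqrt{\log n})}$. They asked whether both parameters can be polylogarithmic for constant $\epsilon$.

We show that they can, for arbitrary edge weights. If the aspect ratio is at most $2^{\mathrm{polylog}(n)}$, we obtain polylogarithmic hopbound with sensitivity $O(\log n/\log\log n)$, which is optimal even on a path. We also determine the trade-off for constant hopbound. For constant $k,\delta,\epsilon$, hopbound $O_{k,\delta}(1/\epsilon)^k$ is attainable with sensitivity $O(n^{1/(2^{k+1}-1)+\delta})$. This exponent matches the known lower bound, up to $\delta$.

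## 1 Introduction

### 1.1 Background

Hopsets were defined by Cohen [C00], and are a basic tool in parallel, distributed and dynamic shortest-path algorithms. Their cost is traditionally measured by their size. Every undirected graph has a $(1+\epsilon,O(k/\epsilon)^k)$-hopset of size $O(n^{1+1/(2^{k+1}-1)})$ [HP19, EN19]. Abboud, Bodwin and Pettie [ABP18] proved that for fixed $k$ and $\delta>0$, size $n^{1+1/(2^k-1)-\delta}$ forces hopbound $\Omega_k(1/\epsilon)^k$.

The size does not tell how the hopset edges are spread over the graph. Ashvinkumar et al. [ABD+25] therefore studied the **sensitivity**. It bounds the number of hopset edges that rely on any one vertex, and is motivated by differential privacy and by overlay networks. For exact hopsets with polylogarithmic sensitivity, they showed that the optimal hopbound is $\tilde\Theta(\sqrt n)$.

For stretch $1+\epsilon$, a large gap remained. Their construction has hopbound $O((k/\epsilon)^k\log^2n)$ and sensitivity $O(kn^{1/k}\log^2n)$. Their lower bound says that hopbound below $c_k(1/\epsilon)^k$, for a constant $c_k>0$, requires sensitivity $n^{1/(2^k-1)-\delta}$. They also ruled out simultaneously polylogarithmic hopbound and sensitivity for inverse-polylogarithmic $\epsilon$, and left the case of constant $\epsilon$ open [ABD+25, Section 1.1].

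### 1.2 Our Results

We resolve this question. For every $\epsilon\in(0,1/2]$, every undirected weighted graph has a $(1+\epsilon)$-hopset whose hopbound and sensitivity are both $(\log n)^{O(\log^2(1/\epsilon))}$ (see Theorem 1).

We also close the gap between the exponents (see Theorem 2). Fix $k$, $\delta$ and a sufficiently small constant $\epsilon$. For every hopbound between $C_{k,\delta}(1/\epsilon)^k$ and $c_{k+1}(1/\epsilon)^{k+1}$, the optimal worst-case sensitivity is $n^{1/(2^{k+1}-1)\pm\delta}$. Thus, up to a factor of $n^{O(\delta)}$, it equals the optimal size divided by $n$.

Finally, we consider very small sensitivity (see Theorem 3). Let $\Lambda$ be the aspect ratio of the graph. For every $S\ge1$, we obtain sensitivity $S$ and hopbound
$$n^{O(1/S)}\cdot(\log n)^{O(\log^2(1/\epsilon))}\cdot(\log\Lambda)^{O(1)}.$$
On an unweighted path, sensitivity $S$ forces hopbound at least $(n^{1/(S+1)}-1)/2$, whatever the stretch. Hence, for constant $\epsilon$ and $\Lambda\le2^{\mathrm{polylog}(n)}$, the smallest worst-case sensitivity that allows a polylogarithmic hopbound is $\Theta(\log n/\log\log n)$.

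| Hopbound | Sensitivity | Paper |
|---|---|---|
| $\sqrt n\log n$ (exact) | $\log n$ | [ABD+25] |
| $(k/\epsilon)^k\log^2n$ | $kn^{1/k}\log^2n$ | [ABD+25] |
| $O_{k,\delta}(1/\epsilon)^k$ | $n^{1/(2^{k+1}-1)+\delta}$ | **This paper** |
| $\mathrm{polylog}(n)$ | $\mathrm{polylog}(n)$ | **This paper** |
| $\mathrm{polylog}(n\Lambda)$ | $\log n/\log\log n$ | **This paper** |

*Table 1: Low-sensitivity hopsets for undirected weighted graphs, for constant $\epsilon$. Most $O$-notations are suppressed.*

Our constructions take randomized polynomial time. We do not claim that the exponent $\log^2(1/\epsilon)$ is optimal.

### 1.3 Related Work

Trade-offs between hop count and load were studied earlier for *virtual path layouts* [GCZ96], and the case of a path was treated in [KKP95]. Elkin and Shabat [ES23] introduced the *support size* of a hopset, which is the number of graph edges needed to realize its edges. It counts the edges that are used, whereas sensitivity bounds how often each is used.

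## 2 A Technical Overview

### 2.1 Buying Light Paths

Consider a Thorup-Zwick hierarchy $V=A_0\supseteq A_1\supseteq\dots\supseteq A_L$ [TZ05], with sampling probability $1/b$. There are roughly $nb^{l-2j}$ pairs of $A_j$-vertices with no $A_l$-vertex in their vicinity. A shortest path that avoids $A_i$ has roughly at most $b^i$ vertices. So each such pair can afford a few shortest paths that avoid $A_{2j-l}$, while the *average* sensitivity stays small. We call these paths *light*.

We let each pair buy the light parts of a low-hop path whose other parts are already present. This is a form of path buying [BKMP10]. Paying only for the missing parts of a low-hop path is also how the distance preservers of [KP22, ES23] are built.

To bound the *maximum* sensitivity, we use multiplicative reweighting, as in [CW89]. A vertex that is used often gets more chances to be sampled. It then climbs the hierarchy, and paths through it cease to be light.

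### 2.2 Covering a Shortest Path

To route along a shortest path, we divide it recursively. At a node of the recursion we may *jump* from the first to the last part that is near $A_j$, as in the analyses of [TZ06, EN19, HP19, ES23]. Here a jump takes care only of the light portions that it spans. The other portions need further jumps, nested inside it.

If we take all available jumps, the range of relevant levels halves at each step of the recursion. This gives the optimal exponent. However, the errors accumulate over about $\log L$ steps, and the hopbound does not become polylogarithmic. For that purpose we take a jump only if it settles a constant fraction of what remains. An entropy-decrement argument shows that declining a jump also makes progress.

### 2.3 Organization

Section 3 defines the hierarchy, Section 4 describes the buying process, and Section 5 constructs the covers. The theorems are proved in Section 6. Appendix A proves a sampling lemma, and Appendix B contains the lower bound for paths.

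## 3 Preliminaries

### 3.1 Shortest Paths and Sensitivity

We assume that $G=(V,E,w)$ is connected, that $n\ge4$, that the minimum weight is $1$, and that no edge is longer than the distance between its endpoints. We write $d$ for the distance, $B(v,r)$ for the closed ball, and $w(W)$ for the length of a walk $W$. We set $d(v,\emptyset)=\infty$. Let $\Lambda\ge2$ be an upper bound on the diameter.

Fix any **consistent** system of shortest paths $\pi(u,v)$, that is, one closed under reversal and sub-paths. We call its paths **canonical**. Two canonical paths that meet intersect in a common sub-path. A hopset edge $\{u,v\}$ has weight $d(u,v)$. The sensitivity of a hopset $H$ is
$$\max_{x\in V}\,|\{\{u,v\}\in H: x\in\pi(u,v)\}|.$$

### 3.2 A Growing Hierarchy of Sets

Fix an integer $b\in[2,n]$, and let $L=\lfloor\log_bn\rfloor$. Every vertex starts with one **token**, and our construction adds more tokens over time. When a token is placed, it receives an independent **rank** in $\{0,\dots,L\}$, with $\Pr[\text{rank}\ge j]=b^{-j}$. Let $\mu(U)$ be the number of tokens on a vertex set $U$.

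The rank of a vertex is the maximum rank of its tokens, and $A_j$ is the set of vertices of rank at least $j$. Thus $A_j=V$ for $j\le0$ and $A_j=\emptyset$ for $j>L$. These sets only grow with time. The next lemma is proved in Appendix A.

**Lemma 1.** *There is $\lambda=O(\log n)$ such that, with probability at least $1-1/n$, the following hold whenever $\mu(V)\le2n$. Let $0\le j\le l\le L+1$.*

1. *If a ball or a canonical path $U$ avoids $A_l$, then $\mu(U)\le\lambda b^l$ and $|U\cap A_j|\le\lambda^2b^{l-j}$.*
2. *$|A_j|\le2\lambda nb^{-j}$.*

From now on we assume that this event occurs.

A canonical path is **$i$-light** if it avoids $A_i$. By Lemma 1, such a path carries at most $\lambda b^i$ tokens. For $0\le j<l\le L+1$, two distinct vertices $a,a'\in A_j$ are **$(j,l)$-close** if the balls of radius $4d(a,a')$ around both of them avoid $A_l$.

**Lemma 2.** *At most $2\lambda^3nb^{l-2j}$ pairs are $(j,l)$-close at some time when $\mu(V)\le2n$.*

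*Proof.* Order $A_j$ by time of entry, and charge each pair to its later vertex $a$. Let $a'$ be the farthest partner charged to $a$. At a time when $a,a'$ are close, all partners charged to $a$ lie in $A_j\cap B(a,d(a,a'))$, and this ball avoids $A_l$. So there are at most $\lambda^2b^{l-j}$ of them. Multiplying by $|A_j|$ gives the bound. ∎

## 4 A Path-Buying Process

The process has four more integer parameters: a slack $s$, a period $\tau\ge1$, and two step bounds $g\le M$. It maintains growing families $\mathcal H$ and $\mathcal K$ of canonical paths, both initially empty. The family $\mathcal K$ is used only in Section 6.2.

A **route** is a walk divided into **steps**, each of which is an edge of $G$ or a path of $\mathcal H\cup\mathcal K$. An **$i$-route** may also use $i$-light paths as steps.

We **buy** an $i$-route as follows.

1. While two non-consecutive light steps share a vertex, truncate both at this vertex and delete the walk between them. This increases neither the length nor the number of steps. Afterwards, each vertex lies on at most two light steps.
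2. Add the light steps to $\mathcal H$. Let $U$ be their vertex set. The **price** of the purchase is the current value of $\mu(U)$.
3. Increment a counter at each $v\in U$. If the counter becomes a multiple of $\tau$, add tokens at $v$ so that their number is multiplied by $b$.

**Lemma 3.** *Suppose that the purchases that begin while $\mu(V)\le2n$ have total price at most $\tau n/b$. Then $\mu(V)\le2n$ at all times, and each vertex lies on at most $2\tau(\log_b(2n)+1)$ paths of $\mathcal H$.*

*Proof.* When the number of tokens at $v$ grows from $t$ to $bt$, the vertex $v$ has contributed $t$ to each of the last $\tau$ prices in which it took part. So the number of added tokens is at most $b/\tau$ times the total price. By induction over the purchases, it never exceeds $n$.

Hence the tokens of a vertex are multiplied at most $\log_b(2n)$ times, and its counter stays below $\tau(\log_b(2n)+1)$. Each increment accounts for at most two paths. ∎

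Let $0\le i<j\le L$, let $a$ have rank $i$, and suppose that $A_j\ne\emptyset$. An **$(i,j)$-link** of $a$ is a route $W$ with at most $g$ steps, from $a$ to some $a'\in A_{i+1}$, such that
$$w(W)+d(a',A_j)\le\left(1+\tfrac1{2L}\right)d(a,A_j).\tag{1}$$

The process applies the following rules for as long as possible. Each construction in Section 6 adds a Rule 0, which has priority over them, and shows how to find the route required by Rule 1.

- **Rule 1.** If $a$ has no $(i,j)$-link, buy an $(i+s)$-route with at most $g$ steps from $a$ to $A_{i+1}$ that satisfies (1) with $\frac1{4L}$ in place of $\frac1{2L}$.
- **Rule 2.** Let $a,a'$ be $(j,l)$-close, and let $g\le h\le M$. Suppose that they are joined by a $(2j-l+s)$-route $W$ with at most $h$ steps, but by no route with at most $h$ steps and length at most $(1+\frac1M)w(W)$. Then buy $W$.

For a fixed route, the left-hand side of (1) never increases. Therefore, between two applications of Rule 1 to the same triple $(a,i,j)$,
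$$d(a,A_j)\text{ is multiplied by at most }1-\tfrac1{4L+2}.\tag{2}$$

**Lemma 4.** *Suppose that Rule 1 is applied at most $F_1$ times to each $(a,i,j)$, and Rule 2 at most $F_2$ times to each $(a,a',j,l,h)$. While $\mu(V)\le2n$, the total price of these rules is*
$$O\big(L^2\lambda^4(gF_1+M^2F_2)\big)\cdot nb^s.$$

*Proof.* For each $(i,j)$, Rule 1 concerns at most $2\lambda nb^{-i}$ vertices, and each price is at most $g\lambda b^{i+s}$. For each $(j,l)$, Rule 2 concerns at most $2\lambda^3nb^{l-2j}$ pairs and $M$ values of $h$, and each price is at most $M\lambda b^{2j-l+s}$. ∎

When no rule applies, the following two properties hold for the **threshold function** $\theta(j,l)=2j-l+s$.

- **(P1)** If $A_j\neq\emptyset$, every vertex $v$ has a route to $A_j$ with at most $gL$ steps and length at most $2d(v,A_j)$.
- **(P2)** Let $g\le h\le M$. If a $(j,l)$-close pair is joined by a $\theta(j,l)$-route $W$ with at most $h$ steps, then it is joined by a route with at most $h$ steps and length at most $(1+\frac1M)w(W)$.

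Property (P2) says that Rule 2 does not apply. For (P1), follow links from $v$ until reaching $A_j$. At most $L$ links are needed. Each multiplies the sum of the length so far and the distance to $A_j$ by at most $1+\frac1{2L}$, and $(1+\frac1{2L})^L<2$.

## 5 Covers of Shortest Paths

In this section the hierarchy and the path families are fixed, and satisfy (P1) and (P2) for some integer-valued function $\theta$. Throughout, $0<\epsilon\le1/2$.

### 5.1 From Covers to Routes

**Definition 1.** A **jump** is a canonical path $\pi(u,v)$ with levels $0\le j<l\le L+1$ and a **cost** $r\geq 0$, such that for some $R\ge\max\{r,d(u,v)\}$,
$$d(u,A_j)\le r,\qquad d(v,A_j)\le r,\qquad B(u,25R)\cap A_l=\emptyset.$$
Its **threshold** is $\theta(j,l)$.

**Definition 2.** A **cover** of a canonical path $P$ is a partition of its vertices into sub-paths, called **pieces**, together with a laminar family of jumps, each a union of pieces. Every piece must be light for the threshold of some jump that contains it. The **size** of the cover is the number of pieces and jumps. Its **cost** is the total cost of the jumps.

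**Lemma 5.** *Suppose that $P$ has a cover of size at most $N$ and cost $\rho$, and that $4gLN\le M$. Then its endpoints are joined by a route with at most $4gLN$ steps and length at most $(1+\frac1M)^N(w(P)+8\rho)$.*

*Proof.* Repeatedly discard a jump that is contained in another jump with at least the same threshold. Afterwards, every piece is light for the innermost jump that contains it.

We process the jumps from the inside out. Consider a jump $\pi(u,v)$ with parameters $j,l,r,R$. The routes of the maximal jumps inside it, its remaining pieces, and the edges between them form a $\theta(j,l)$-route $W$ from $u$ to $v$. By (P1), there are routes of length at most $2r$ from $u$ to some $a\in A_j$, and from $v$ to some $a'\in A_j$.

If $a=a'$, these two routes join $u$ to $v$. Otherwise, $d(a,a')\le5R$ and both vertices lie in $B(u,3R)$, so they are $(j,l)$-close. Extend $W$ by the two routes to a walk from $a$ to $a'$, and apply (P2) to it. Then attach the two routes again, to get a route from $u$ to $v$.

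In both cases, the resulting route has at most $4gL$ more steps than $W$, and length at most $(1+\frac1M)(w(W)+8r)$. Each piece contributes at most two steps, including the edge after it. So the number of steps never exceeds $4gLN\le M$, and the length bound follows by induction. ∎

### 5.2 The Partition Tree

Let $P$ have length $D>0$, fix an integer $m\ge26$, and put $D_t=D/m^t$. Place the vertices of $P$ in $[0,D]$ according to their distance from its first vertex. Divide this interval recursively into $m$ equal disjoint parts. A **node** of depth $t$ is a nonempty set of vertices forming one part of length $D_t$. It is a sub-path of $P$.

The **ceiling** $l(I)$ of a node $I$ of depth $t$ is the smallest $l$ such that no vertex of $A_l$ is within distance $25D_t$ of $I$. Ceilings lie in $[1,L+1]$, and do not increase from a node to its children.

For $j\ge0$, let $J(I,j)$ be the sub-path that extends from the first to the last child of $I$ whose ceiling exceeds $j$, inclusive. It is empty if there is no such child. Otherwise it is a jump with levels $j,l(I)$ and cost $26D_{t+1}$, witnessed by $R=D_t$. All these jumps together form a laminar family.

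**Lemma 6.** *Let $k\ge1$, and let $\theta(j,l)=2j-l+\sigma+2$ for an integer $\sigma\ge\frac{L+1}{2^{k+1}-1}$. Then $P$ has a cover of cost at most $\epsilon D$ and size $O(L)\cdot O(kL/\epsilon)^k$.*

*Proof.* Use the tree of depth $k$ with $m=\lceil26k(L+1)/\epsilon\rceil$, and take all nonempty jumps $J(I,j)$ of internal nodes. Each depth costs at most $26(L+1)D/m\le\epsilon D/k$.

Fix a leaf, and let $l_0\ge\dots\ge l_k$ be the ceilings from the root down to it. For each $t<k$, the leaf lies in the jump with $j=l_{t+1}-1$ of its depth-$t$ ancestor. The threshold of this jump is $\theta_t=2l_{t+1}-l_t+\sigma$.

Let $\theta^*=\max\{0,\theta_0,\dots,\theta_{k-1}\}$ and $y_t=l_t-\theta^*+\sigma$. The inequality $\theta_t\le\theta^*$ is equivalent to $y_{t+1}\le y_t/2$. Hence
$$y_k\le\frac{L+1+\sigma}{2^k}\le2\sigma,\qquad\text{that is,}\qquad l_k\le\theta^*+\sigma.$$

For every $j\ge\theta^*$ such that $A_j$ meets the leaf, add the jump from the first to the last $A_j$-vertex of the leaf, with levels $j,l_k$ and cost $0$. Its threshold is $2j-l_k+\sigma+2>j$. Cut the leaf at the boundaries of these jumps, into $O(L)$ pieces.

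Consider a piece whose maximum rank is $j$. If $j\ge\theta^*$, it lies in the jump just added for $j$, and is light for it. If $j<\theta^*$, then $\theta^*=\theta_t$ for some $t$, and the piece is light for the corresponding jump. ∎

### 5.3 Covers of Size Polynomial in $L$

We call $\theta$ **admissible** if $\theta(j,l)\ge2j-l-2$ for all $j<l$, and $\theta(j,l)\ge l$ whenever $l-j\le8$. We first construct a cover whose cost is a constant multiple of the length.

**Lemma 7.** *If $\theta$ is admissible, every canonical path of length at most $D$ has a cover of cost $O(D)$ and size $(2L)^{O(1)}$.*

*Proof.* Let $r_t=D/50^t$. For a vertex $u$, let $l_t$ be the smallest $l$ such that $B(u,r_t)$ avoids $A_l$. Call $t$ *good* for $u$ if $\theta(l_{t+1}-1,l_t)\ge l_{t+3}$.

Put $e_t=l_t-l_{t+1}-4$. If $t$ is not good, admissibility gives $l_t-l_{t+1}\ge8$ and $2l_{t+1}-l_t-4<l_{t+3}$. Equivalently,
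$$e_t\ge4\qquad\text{and}\qquad e_t>e_{t+1}+e_{t+2}.$$
So if none of $0,\dots,t$ is good, then $e_0$ is at least the $t$-th Fibonacci number. Since $e_0\le L$, every vertex has a good index $t\le t^*$, where $t^*=O(\log(2L))$.

Now cover the path greedily. Let $u$ be the first uncovered vertex, and let $t\le t^*$ be good for $u$. The next piece is the longest sub-path that starts at $u$ and has length at most $r_{t+3}$.

This piece is itself a jump, with levels $l_{t+1}-1,l_t$ and $r=R=2r_{t+1}$. It avoids $A_{l_{t+3}}$, so it is light for its own threshold. Its cost is $5000r_{t+3}$, and the next piece, if there is one, starts more than $r_{t+3}$ after $u$. Thus the total cost is $O(D)$, and there are at most $50^{t^*+3}+1$ pieces. ∎

**Lemma 8.** *If $\theta$ is admissible, every canonical path of length $D$ has a cover of cost $O(\epsilon D)$ and size $(2L)^{O(\log^2(1/\epsilon))}$.*

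*Proof.* Use the partition tree of depth $T$, where
$$m=\lceil26/\epsilon^2\rceil,\qquad Z=\lceil1+2\ln(L+1)\rceil,\qquad T=64Z\lceil\log_2(1/\epsilon)\rceil.$$
For a leaf $q$, let $X(q)$ be the maximum rank of its vertices. Note that $X(q)<l(I)$ for every node $I$ that contains $q$.

**Choosing the jumps.** Initially all leaves are *active*. We process the internal nodes in order of depth. Let $I$ have depth $t$, ceiling $l$, and $\nu$ active leaves. If $\nu<\epsilon m^{T-t}$, we *abandon* these leaves, and they become inactive.

Otherwise, let $x$ be a median value of $X$ over the active leaves of $I$. Call an active leaf *low* if $X(q)\le x$, and *high* if $X(q)\ge x$. There are at least $\nu/2$ leaves of each kind. Define
$$j=\begin{cases}x&\text{if }l-x\le8,\\ x+\lceil(l-x+3)/2\rceil&\text{otherwise.}\end{cases}$$
In both cases, using admissibility,
$$\theta(j,l)>x\qquad\text{and}\qquad j-x\le\tfrac34(l-x).\tag{3}$$
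If $J(I,j)$ contains at least $\nu/16$ low leaves, we take this jump. These leaves become inactive pieces, and by (3) they are light for the jump. Otherwise we do nothing at $I$.

**The potential.** Consider the $\nu$ active leaves of a node $I$ at the time its depth is reached. Let $\nu_y$ be the number of them with $X(q)=y$. Define
$$\Phi(I)=\sum_{q\text{ active}}\big(1+\ln(l(I)-X(q))\big)+\sum_y\nu_y\ln\frac{\nu}{\nu_y}.$$
The second sum is $\nu$ times the entropy of $X(q)$, for a uniformly random active leaf $q$. Hence $\nu\le\Phi(I)\le Z\nu$. Neither sum increases when leaves are deactivated, or when $I$ is replaced by its children. We claim that
$$\sum_{I'\text{ child of }I}\Phi(I')\le\Phi(I)-\frac{\nu}{32}.\tag{4}$$

*Case 1: we abandon the leaves or take the jump.* At least $\nu/16$ leaves become inactive, and each contributed at least $1$ to the first sum.

*Case 2: we do nothing, and at least $\nu/4$ high leaves lie outside $J(I,j)$.* Such a leaf $q$ lies in a child $I'$ with $l(I')\le j$. By (3),
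$$\frac{l(I')-X(q)}{l-X(q)}\le\frac{j-X(q)}{l-X(q)}\le\frac{j-x}{l-x}\le\frac34.$$
So the first sum drops by at least $\frac\nu4\ln\frac43>\frac{\nu}{32}$.

*Case 3: we do nothing, and more than $\nu/4$ high leaves lie in $J(I,j)$.* A random active leaf $q$ is low with probability at least $1/2$. It lies in $J(I,j)$ with probability more than $1/4$, and conditioned on this, it is low with probability less than $1/4$.

The second sum drops by $\nu$ times the mutual information between $X(q)$ and the child that contains $q$. By data processing, this information is at least that between the events "$q$ is low" and "$q$ lies in $J(I,j)$". By Pinsker's inequality, the latter is at least $\frac14\cdot2\cdot(\frac14)^2=\frac1{32}$. This proves (4).

**Cost and size.** Let $n_t$ be the total number of active leaves when depth $t$ is reached. This sequence is non-increasing. Summing (4) over $64Z$ consecutive depths gives $64Z\cdot n_{t+64Z}/32\le Zn_t$, so $n_{t+64Z}\le n_t/2$. Therefore $n_T\le\epsilon m^T$.

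The nodes at which leaves were abandoned are disjoint, so at most $\epsilon m^T$ leaves were abandoned. We cover each abandoned or still active leaf by Lemma 7. The total cost of these covers is $2\epsilon m^T\cdot O(D_T)=O(\epsilon D)$.

A jump taken at depth $t$ costs $26D_{t+1}$, and deactivates at least $\epsilon m^{T-t}/16$ of the at most $m^T$ leaves. Together, these jumps cost at most $416D/(\epsilon m)\le16\epsilon D$. The size of the cover is at most $m^T(2L)^{O(1)}=(2L)^{O(\log^2(1/\epsilon))}$. ∎

## 6 New Low-Sensitivity Hopsets

In each construction, $N\ge1/\epsilon$ denotes the size bound of Lemma 6 or Lemma 8, and we set $M=\lceil4gLN/\epsilon\rceil$. By Lemma 5, at the end of the process every two vertices are joined by a route with at most $4gLN$ steps and stretch $1+O(\epsilon)$. Dividing $\epsilon$ by a constant gives stretch $1+\epsilon$.

### 6.1 Hopsets for Arbitrary Weights

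**Lemma 9.** *Let $s\ge2$, $g=4(L+1)$ and $M\ge g$. There are a hierarchy and a family $\mathcal H$, with $\mathcal K=\emptyset$, that satisfy (P1) and (P2) for $\theta(j,l)=2j-l+s$, such that each vertex lies on at most $(M\log n)^{O(1)}b^{s+1}$ paths of $\mathcal H$.*

*Proof.* Let $A^0_e$ denote the sets of the initial hierarchy. For $z\in A_e^0$, the *cluster* [TZ05] of $z$ is
$$C_e(z)=\{v: d(v,z)<d(v,A^0_{e+1})\}.$$
By the triangle inequality, $v\in C_e(z)$ implies $\pi(v,z)\subseteq C_e(z)$. By Lemma 1, each vertex lies in at most $(L+1)\lambda^2b$ clusters.

- **Rule 0.** If $a$ has rank $i$ and $a\in C_e(z)$, buy the longest $(i+1)$-light prefix of $\pi(a,z)$. Do this once for each $(a,i,e,z)$.

The total price of this rule is $O(L^2\lambda^4)nb^2$. Whenever it does not apply, $\pi(v,z)$ is a route with at most $2(L+1)$ steps, for every $v\in C_e(z)$. Indeed, a bought prefix either reaches $z$, or is followed by an edge to a vertex of higher rank.

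At such times we have the following fact.

$(*)$ *If $A_e^0\neq\emptyset$ and $d(u,A^0_{e+1})>d(u,A^0_e)+2d(u,v)$, then $u$ and $v$ are joined by a route with at most $g$ steps and length at most $d(u,v)+2d(u,A_e^0)$.*

This holds because both $u$ and $v$ lie in the cluster of a nearest $A_e^0$-vertex to $u$.

**Applications of Rule 2.** Using $(*)$ with the smallest possible $e$, every pair has a route with at most $g$ steps and stretch at most $4L+1$. Each application of Rule 2 shortens the best route with at most $h$ steps by a factor of at least $1+1/M$. Thus $F_2=O(ML)$.

**Applications of Rule 1.** Let $y$ be a nearest $A_j$-vertex to $a$, and let $D=d(a,y)$. The route that we buy follows $\pi(a,y)$ up to its first $A_{i+1}$-vertex. It consists of one $(i+1)$-light path and one edge, and the left-hand side of (1) equals $D$.

Suppose that none of the distances $d(a,A^0_e)$ lies in $(\frac D{4L},3D]$. Apply $(*)$ to $a$, $y$ and the largest $e$ with $d(a,A_e^0)\le\frac D{4L}$. This shows that $a$ already has a link. So Rule 1 is applied only when $D$ lies in one of at most $L$ fixed intervals, each with ratio $12L$ between its ends. By (2), $F_1=O(L^3)$.

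The process therefore terminates. By Lemma 4, its total price is at most $\Gamma nb^s$, for an integer $\Gamma=(M\log n)^{O(1)}$. We set $\tau=\Gamma b^{s+1}$ and apply Lemma 3. ∎

In the next two theorems, the hopset consists of the pairs of endpoints of the nontrivial paths of $\mathcal H$.

**Theorem 1.** *For every $n$-vertex undirected weighted graph, $\epsilon\in(0,1/2]$ and $\kappa\in[2,\log_2n]$, there is a $(1+\epsilon,\beta)$-hopset with $\beta=\kappa^{O(\log^2(1/\epsilon))}$ and sensitivity $n^{1/\kappa}(\beta\log n)^{O(1)}$. In particular, for $\kappa=\log_2n$, both parameters are $(\log n)^{O(\log^2(1/\epsilon))}$.*

*Proof.* Use Lemma 9 with $s=16$ and $b=\lceil n^{1/(17\kappa)}\rceil$. Then $\theta$ is admissible, $L\le17\kappa$, and $b^{s+1}=O(n^{1/\kappa})$. By Lemma 8, the hopbound is $4gLN=\kappa^{O(\log^2(1/\epsilon))}$. ∎

**Theorem 2.** *For every $n$-vertex undirected weighted graph, $\epsilon\in(0,1/2]$, integer $k\ge1$ and $\kappa\in[2,\log_2n]$, there is a $(1+\epsilon,\beta)$-hopset with $\beta=\kappa^3\cdot O(k\kappa/\epsilon)^k$ and sensitivity*
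$$n^{\frac1{2^{k+1}-1}+\frac1\kappa}\cdot(\beta\log n)^{O(1)}.$$

*Proof.* Use Lemma 9 with $b=\lceil n^{1/(5\kappa)}\rceil$ and $s=2+\lceil\frac{L+1}{2^{k+1}-1}\rceil$. Then $L\le5\kappa$. Since $b^L\le n$, we have $b^{s+1}\le n^{1/(2^{k+1}-1)}b^5$. The hopbound follows from Lemma 6. ∎

### 6.2 Hopsets with Optimal Sensitivity

We now run the process with $s=-2$, $\tau=1$, $g=\Theta(L+\log\Lambda)$, and the following rule.

- **Rule 0.** If $a,a'$ are $(j,l)$-close with $l-j\le8$, and $\pi(a,a')\notin\mathcal K$, add this path to $\mathcal K$. No tokens are added.

Since Rule 0 has priority, these paths are available whenever another rule is applied.

**Lemma 10.** *The route required by Rule 1 exists.*

*Proof.* Let $y$ be a nearest $A_j$-vertex to $a$, and let $D=d(a,y)$. Let $z$ be the first vertex of $\pi(a,y)$ with $d(z,A_{i+1})\le\frac D{8L}$, and let $a'$ be a nearest $A_{i+1}$-vertex to $z$. The walk $W=\pi(a,z)\circ\pi(z,a')$ satisfies
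$$w(W)+d(a',A_j)\le D+2d(z,a')\le\left(1+\tfrac1{4L}\right)D.$$

We divide each of the two paths greedily into segments, separated by single edges. The segment that starts at $u$ is the longest one of length at most $d(u,A_{i+1})/6$. On $\pi(a,z)$, this bound exceeds $\frac D{48L}$ until $z$ is reached, so there are $O(L)$ segments. On $\pi(z,a')$ we have $d(u,A_{i+1})=d(u,a')$. This distance is multiplied by at most $5/6$ from one segment to the next, so there are $O(\log\Lambda)$ segments.

Let $i'=\max\{i-2,0\}$. A segment that avoids $A_{i'}$ is $(i-2)$-light. Otherwise, let $p,p'$ be its first and last $A_{i'}$-vertices. The parts before $p$ and after $p'$ are empty or $(i-2)$-light.

If $p\ne p'$, the balls of radius $4d(p,p')$ around them lie in $B(u,\frac56d(u,A_{i+1}))$, which avoids $A_{i+1}$. So $p,p'$ are $(i',i+1)$-close, and $\pi(p,p')\in\mathcal K$. Thus each segment, with the edge after it, takes at most six steps. ∎

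The paths of $\mathcal K$ are not paid for, so we must realize them separately. We use the fact that shortest paths that are short relative to the distance to a higher level have few intersections. This fact underlies the bounds on branching events [CE06] in [Pet09, EP15, ES23]. We then shortcut only the previously unused parts of each path, as in [ABD+25].

**Lemma 11.** *Suppose that $\mu(V)\le2n$ at all times. There is a set of hopset edges of sensitivity at most $2L$, with which every path of $\mathcal K$ can be traversed exactly in $O(L^2\lambda^4b^{17}\log\Lambda)$ hops.*

*Proof.* Order $\mathcal K$ by non-increasing length, and fix $Q\in\mathcal K$. Group the preceding paths that meet $Q$ by the levels $(j,l)$ under which they entered $\mathcal K$, and by the integer part of the base-2 logarithm of their length. There are $O(L\log\Lambda)$ groups.

In one group, let $\pi(a,a')$ be the path that entered $\mathcal K$ last. The endpoints of all paths in the group are within distance $d(a,a')+w(Q)+2d(a,a')\le4d(a,a')$ of $a$. When $\pi(a,a')$ entered, they were all in $A_j$, and $B(a,4d(a,a'))$ avoided $A_l$. By Lemma 1, there are at most $\lambda^2b^8$ such endpoints. Hence $Q$ meets at most $K=O(L\lambda^4b^{16}\log\Lambda)$ preceding paths.

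Assign each vertex to the first path in the order that contains it. A *lane* is a maximal sub-path of a path of $\mathcal K$ whose vertices are all assigned to that path. Lanes are vertex-disjoint canonical paths. Each preceding path that meets $Q$ does so in one common sub-path. So $Q$ splits into at most $2K+1$ sub-paths of lanes, separated by single edges.

Number the vertices of each lane consecutively. For each $e=1,\dots,L$, connect the consecutive multiples of $b^e$ by hopset edges. Each vertex lies on at most $2L$ of the corresponding paths. Any sub-path of a lane can be traversed in at most $2b(L+1)$ hops, by first increasing $e$ and then decreasing it. ∎

**Theorem 3.** *For every $n$-vertex undirected weighted graph with aspect ratio at most $\Lambda$, every $\epsilon\in(0,1/2]$ and every $S\ge1$, there is a $(1+\epsilon,\beta)$-hopset with sensitivity at most $S$ and*
$$\beta=n^{O(1/S)}\cdot(\log n)^{O(\log^2(1/\epsilon))}\cdot(\log\Lambda)^{O(1)}.$$
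*In particular, for constant $\epsilon$ and $S=\log n/\log\log n$, the hopbound is $\mathrm{polylog}(n\Lambda)$.*

*Proof.* Take $N$ from Lemma 8. By (2), $F_1=O(L\log\Lambda)$. The routes bought by Rule 2 for one tuple have lengths in $[1,M\Lambda]$, and each is shorter than the previous one by a factor of at least $1+1/M$. So $F_2=O(M\log(M\Lambda))$, and the process terminates.

By Lemma 4 and $L\le\log_2n$, the total price is at most $\Gamma nb^{-2}$, for an integer
$$\Gamma=(\log n)^{O(\log^2(1/\epsilon))}(\log\Lambda)^{O(1)}$$
that does not depend on $b$. We may assume that $\Gamma\ge\max\{M,\lambda,\log_2\Lambda\}$.

Set $b=\max\{\Gamma,\lceil n^{8/S}\rceil\}$. If $b>n$, the empty hopset has hopbound less than $b$, and we are done. Otherwise, the total price is at most $n/b$, so Lemma 3 applies with $\tau=1$.

At the end of the process, a $(j,l)$-close pair with $l-j\le8$ is joined by a shortest path that is a single step. For such levels, (P2) holds with any threshold, and in particular with $\theta(j,l)=l$. For the other levels it holds with $\theta(j,l)=2j-l-2$. This function is admissible, so Lemmas 5 and 8 apply.

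The hopset consists of the endpoint pairs of $\mathcal H$ and the edges of Lemma 11. Its hopbound is $4gLN\cdot O(L^2\lambda^4b^{17}\log\Lambda)=b^{O(1)}$. Its sensitivity is at most
$$2(\log_b(2n)+1)+2L\le8\log_bn\le S.\qquad∎$$

**Remark 1.** We may assume that $\beta<n$, as otherwise the empty hopset suffices. Then the rules are applied polynomially many times. They can be tested by hop-bounded Bellman-Ford computations over the allowed steps. Hence all three constructions run in polynomial time, and succeed with probability at least $1-1/n$.

## Appendix A

*Proof of Lemma 1.* There are at most $2n^2$ balls and canonical paths, and they do not depend on the tokens. Fix one of them, $U$. The position of each token is determined before its rank is drawn. Hence the ranks of the tokens placed in $U$, in order of placement, form a prefix of an i.i.d. sequence.

Fix $t\le2n$ and $j\le L$, and count the ranks that are at least $j$ among the first $t$ terms of this sequence. Let $\lambda=C\log n$, for a sufficiently large constant $C$. By Chernoff bounds, with probability at least $1-n^{-7}$ the count is at most $\lambda\max\{1,tb^{-j}\}$, and it is positive if $t>\lambda b^j$. By a union bound, this holds for all $U,t,j$ with probability at least $1-1/n$.

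If $U$ avoids $A_l$ and $l\le L$, it follows that $\mu(U)\le\lambda b^l$. For $l=L+1$, this holds because $\mu(U)\le2n<2b^{L+1}$. The upper bound on the count then gives $|U\cap A_j|\le\lambda^2b^{l-j}$. Item 2 follows by taking the ball $U=V$ and using $b^L\le n$. ∎

## Appendix B

The following bound is of the type known for virtual path layouts on a chain [KKP95]. We prove the form used in Section 1.2.

**Claim 1.** *Let $G$ be a path on $n$ vertices, and let $H$ have sensitivity $S$. If every two vertices are within $\beta$ hops in $G\cup H$, then $n\le(2\beta+1)^{S+1}$.*

*Proof.* Consider a tree of hop-diameter at most $2\beta$ whose vertices are distinct integers. Suppose that every gap between consecutive integers is spanned by at most $t$ of its edges. We show by induction on $t$ that it has at most $(2\beta+1)^t$ vertices.

For $t=0$, the tree is a single vertex. For $t>0$, delete the edges of the tree path between the smallest and the largest vertex. These edges span every gap in the range of the tree. So at most $2\beta+1$ sub-trees remain, and each satisfies the hypothesis with $t-1$.

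A breadth-first search tree of $G\cup H$ satisfies the hypothesis with $t=S+1$, and the claim follows. ∎
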